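\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Water waves over a periodic bottom]{The Whitham and the Burgers limit for the water wave problem over a periodic bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study long waves of finite amplitude in the two- and three-dimensional water wave problem over a periodic bottom whose height and period are comparable to the depth. We derive the associated Whitham system, a nonlinear homogenization of the shallow water equations. We prove that it approximates true solutions as long as it has a smooth solution through energetically stable steady flows. For every bottom and every positive surface tension this covers all amplitudes below a threshold independent of the wave length, and the whole Burgers regime. Over nearly flat bottoms stability means that the flow is slower than the slowest linear wave. We show that this threshold is sharp: beyond it the approximation theorem is false, although the Whitham system is hyperbolic. Without surface tension it is false for arbitrarily slow flows.
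\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Depending on their amplitude, long waves are described by the KdV equation, the inviscid Burgers equation, or a Whitham system. Bauer, D\"ull, and Schneider \cite{BDS} justified all three for a Boussinesq equation with periodic coefficients of non-small contrast. Their model was a substitute for the water wave problem over a periodic bottom. Here we treat the water wave problem itself, in the two regimes where the amplitude is larger than in the KdV scaling.

\subsection{The formal approximations in the spatially homogeneous situation}

An ideal irrotational fluid fills the domain $-b(x)<y<\eta(t,x)$, where $x\in\R^d$ and $d\in\{1,2\}$. Its velocity potential $\phi$ is harmonic, satisfies the Neumann condition on the bottom, and at $y=\eta$ obeys
\begin{equation}\label{ww}
\p_t\eta=\p_y\phi-\nabla\eta\cdot\nabla_x\phi,\qquad
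\p_t\phi+\tfrac12|\nabla_{x,y}\phi|^2+g\eta=\sigma\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}} .
\end{equation}
Here $g>0$ is gravity and $\sigma\ge0$ is the surface tension. We write $\psi$ for the value of $\phi$ on the surface. Over a flat bottom $b=H$ the phase speed $c(k)$ of linear waves, and its infimum, are given by
\begin{equation}\label{speed}
c(k)^2=(g+\sigma k^2)\frac{\tanh (kH)}{k},\qquad c_{\min}(H)=\inf_{k>0}c(k).
\end{equation}
The ansatz $\eta\approx h(T,X)$, $\nabla\psi\approx u(T,X)$ with $T=\eps t$, $X=\eps x$ leads to
\begin{equation}\label{whitham}
\p_Th+\dv_X \p_ue(h,u)=0,\qquad \p_Tu+\nabla_X\p_he(h,u)=0,
\end{equation}
where $e=\frac12gh^2+\frac12(H+h)|u|^2$. These are the shallow water equations, the Whitham system of the flat problem. Unidirectional waves of amplitude $\eps^\alpha$ with $0<\alpha<2$ follow the inviscid Burgers equation on the time scale $\eps^{-1-\alpha}$. At $\alpha=2$ dispersion enters and the KdV equation appears.

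\subsection{Justification by error estimates}

The shallow water limit has been justified for analytic data in \cite{KN}, and in Sobolev spaces in \cite{AL,Ig}; see also \cite{La}. Longer existence times over large topography were obtained in \cite{MG} with surface tension and in \cite{FM} without it. In these papers the bottom is flat or varies on the scale of the long wave.

For bottoms whose height and period are comparable to the depth, the KdV equation was derived formally in \cite{RP,CGNS}. The papers \cite{BDS,BCS} prove error estimates for model equations. For waves of finite amplitude the closest work is that of Craig, Lannes, and Sulem \cite{CLS}. They consider gravity waves over a periodic bottom of height $\mathcal O(\eps)$, derive the shallow water equations with a corrector, exhibit a resonance between flow and bottom, and estimate the residual. We know of no earlier estimate between true solutions and a homogenized system when waves and bottom both have size $\mathcal O(1)$.

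The difficulty is that such solutions have gradients of size $\mathcal O(1)$, so the usual energy estimates reach only times $\mathcal O(1)$ instead of $\mathcal O(1/\eps)$. As we shall see, this loss can be real.

\subsection{The spatially periodic situation}

Let $b$ be periodic with respect to a lattice $\Gamma\subset\R^d$, bounded, and lower semicontinuous. The Neumann condition is understood variationally, so steps and vertical walls are allowed. We choose the unit of length such that $\inf b>1$, and consider surfaces $\eta>-1$. We put $\T_n=\R^d/n\Gamma$ and $\eps=1/n$, and study solutions with $\eta$ and $\nabla\phi$ periodic on $\T_n$. Thus $X\in\T_1$.

Uniform flows are no longer solutions. They are replaced by steady $\Gamma$-periodic flows $(\eta_p,\psi_p)$, labelled by $p=(h,u)$, the means of $\eta_p$ and $\nabla\psi_p$. Let $e(p)$ be the energy of this flow per unit area. The Whitham system of the periodic problem is \eqref{whitham} with this function $e$. We call a family of steady flows \emph{stable} if the second variation of the energy is positive definite on perturbations of all multiple periods; see Definition \ref{defstable}.

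\begin{theorem}\label{thW}
Let $\sigma>0$.

{\rm(a)} For every bottom there is a stable family whose parameter set $\mathcal U$ is a neighborhood of $(-1,\infty)\times\{0\}$.

{\rm(b)} For any stable family let $p=(h,u):[0,T_0]\times\T_1\to\mathcal U$ be a smooth solution of \eqref{whitham} with curl-free $u$. For every $s$ there are $C,\eps_0>0$ such that for all $\eps=1/n<\eps_0$ the water wave problem has solutions with
\[
\sup_{0\le t\le T_0/\eps}\Big\|(\eta,\nabla\psi)(t,x)-(\eta_p,\nabla\psi_p)(x)\big|_{p=p(\eps t,\eps x)}\Big\|_{C^s(\T_n)}\le C\eps .
\]
\end{theorem}

Part (b) contains no smallness assumption. The precise version, Theorem \ref{thmain}, gives approximations of arbitrary order and applies to all data in a ball around the approximation.

The same theorem covers the Burgers limit for every $\alpha\in(0,2)$. For their model, \cite{BDS} treat $\alpha=1$. The constants $c_0,c_1$ below are given in \eqref{c0c1}.

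\begin{theorem}\label{thB}
Let $d=1$, $\sigma>0$, and $\alpha\in(0,2)$. Let $A$ be a smooth solution of $\p_\tau A+c_1A\p_XA=0$ on $[0,T_0]\times\T_1$. For every $s$ and all small $\eps=1/n$ the water wave problem has solutions with
\[
\sup_{0\le t\le T_0/\eps^{1+\alpha}}\big\|\eta(t,x)-\eps^\alpha A(\eps^{1+\alpha}t,\eps(x-c_0t))\big\|_{C^s(\T_n)}\le C(\eps^{2\alpha}+\eps^{1+\alpha/2}).
\]
\end{theorem}

Over bottoms close to $b=H$, stability holds for $|u|<c_{\min}(H+h)$; see Lemma \ref{lemfam}. This can be much more restrictive than convexity of $e$, which for the flat bottom means $|u|^2<g(H+h)$. The next result shows that the restriction cannot be removed.

\begin{theorem}\label{thF}
Let $d=1$, $\sigma\ge0$, $H>1$, and $u>0$ with $c_{\min}(H)\le u<\sqrt{gH}$. Let $k$ be the largest solution of $c(k)=u$. If $\sigma=0$, assume $\tanh^2(kH)\ne3/4$. Let $b=H+\gamma\cos2kx$ with $\gamma\ne0$ sufficiently small.

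Then there is a smooth family of $\pi/k$-periodic steady flows for $p$ near $(0,u)$, and $e$ is strictly convex there. Let $(\eta_*,\psi_*)$ be the flow with $p=(0,u)$. There are $s,\delta_0,C>0$ and, for all small $\delta>0$, smooth $2\pi/k$-periodic perturbations of this flow, of size $\mathcal O(\delta)$ in every Sobolev norm, such that no $2\pi/k$-periodic solution with these data satisfies
\begin{equation}\label{stay}
\sup_{0\le t\le C\log(1/\delta)}\|(\eta-\eta_*,\p_x\psi-\p_x\psi_*)(t)\|_{C^s}\le\delta_0 .
\end{equation}
\end{theorem}

Take $n$ even and let $\delta$ be any large power of $\eps$. Then the conclusion of Theorem \ref{thmain} fails for the constant solution $p=(0,u)$ of \eqref{whitham}, already at times $\mathcal O(\log(1/\eps))$. For $\sigma=0$ we have $c_{\min}=0$, so this happens for arbitrarily slow flows.

Several ideas in the proofs come from earlier work.
\begin{itemize}
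\item As in \cite{BDS}, the energy is a second variation and higher regularity comes from time derivatives. Time derivatives were used for elastodynamics in \cite{DH} and for capillary waves in \cite{RT,MG}.
\item Positivity for all multiple periods is the stability condition of nonlinear homogenization \cite{GMT} and of the dynamic Cauchy--Born rule \cite{EM}.
\item The instability of flows over wavy bottoms was found formally by Yih \cite{Yih}. We make it nonlinear by Grenier's scheme \cite{Gr}. A related failure result for the NLS approximation is proved in \cite{SSZ}.
\end{itemize}
Two points are specific to the present problem. We keep the potential in the whole fluid as an unknown, which makes the nonlinearity local in $x$, so that a background of size $\mathcal O(1)$ does no harm. We also have to transfer positivity from steady to modulated flows, although the energy does not control the potential in $L^2$. This is done in Lemma \ref{lemcoer}.

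\medskip
{\bf Notation.} Constants $C$ do not depend on $n$. Norms on $\T_n$ are not normalized, so Sobolev embeddings are uniform in $n$. An overbar denotes the integral over one period cell, divided by $|\T_1|$. In formulas with vector components, repeated indices run from $1$ to $d$.

\section{The variational formulation}\label{secvar}

Let $\D_n=\{(x,z):x\in\T_n,\ -b(x)<z<0\}$. The map
\[
(x,z)\mapsto(x,z+(1+z)_+\eta(x))
\]
takes $\D_n$ onto the fluid domain and is the identity below $z=-1$. Until the end of Section \ref{secerr}, $\phi$ denotes the potential pulled back to $\D_n$, and $W=(\eta,\phi)$. For a pair $v=(\zeta,\chi)$ of the same type we put
\[
Jv=(\zeta,\nabla\zeta,\nabla_{x,z}\chi),\qquad \|v\|=\|Jv\|_{L^2},\qquad \tr\chi=\chi|_{z=0}.
\]
A \emph{field} is a triple $Y=(Y^0,Y^1,Y^2)$ of the same type as $Jv$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product of fields. By restricting $Y^2$ to $-1<z<0$ we also regard $Y(x)$ as an element of the Hilbert space
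\[
\mathsf H=\R\times\R^d\times L^2((-1,0);\R^{d+1}).
\]

The physical energy is
\[
E(W)=\int_{\T_n}\Lambda(JW)\,dx+\frac12\int_{\D_n\cap\{z<-1\}}|\nabla_{x,z}\phi|^2,
\]
where
\[
\Lambda(\eta,q,(U,w))=\frac g2\eta^2+\sigma\big(\sqrt{1+|q|^2}-1\big)+\int_{-1}^0\frac{|(1+\eta)U-(1+z)wq|^2+w^2}{2(1+\eta)}\,dz .
\]
The function $\Lambda$ is smooth on $\{\eta>-1\}\subset\mathsf H$. Its derivatives are bounded on bounded sets that stay away from $\eta=-1$. We write $E'(W)v=\langle S(JW),Jv\rangle$. Thus $S(Y)$ is given by $\Lambda'(Y(x))$ above $z=-1$, and its last component $S^2(Y)$ equals $Y^2$ below $z=-1$.

The water wave problem is
\begin{equation}\label{weak}
\omega(\p_tW,v)=E'(W)v\quad\text{for all periodic }v,
\end{equation}
where
\[
\omega\big((\zeta',\chi'),(\zeta,\chi)\big)=\int_{\T_n}(\zeta'\tr\chi-\zeta\tr\chi')\,dx .
\]
Indeed, testing with $(0,\chi)$ gives Laplace's equation, the bottom condition, and the kinematic condition. Testing with $(\zeta,0)$ then gives Zakharov's form $\p_t\psi=-\delta E/\delta\eta$ of the Bernoulli equation; cf.\ \cite{Lu,Za}.

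Fourier series in the strip $-1<z<0$ and integration along vertical lines give
\begin{equation}\label{trace}
\|\nabla\tr\chi\|_{H^{-1/2}(\T_n)}+\|\chi-\tr\chi\|_{L^2(\D_n)}\le C\|v\| .
\end{equation}
In particular, if $\chi$ is periodic and $\tr\chi$ has mean zero, then the $L^2$ norms of $\chi$ and $\tr\chi$ are at most $Cn\|v\|$.

We need only horizontal regularity, and only away from the bottom. Fix a smooth function $\vartheta(z)\in[0,1]$ which equals $1$ for $z\ge-1$ and whose support lies above $-\inf b$. For horizontal multi-indices $\beta$ put
\[
D^\beta v=(\p^\beta\zeta,\vartheta^{|\beta|}\p^\beta\chi),\qquad
D^\beta Y=(\p^\beta Y^0,\p^\beta Y^1,\vartheta^{|\beta|}\p^\beta Y^2).
\]
We use the norms
\[
|Y|_s=\sum_{|\beta|\le s}\|D^\beta Y\|_{L^2},\qquad \|v\|_s=|Jv|_s,
\]
and, for linear functionals $f$,
\[
[f]_s=\sum_{1\le|\beta|\le s}\sup_{\|v\|\le1}|f(D^\beta v)|,\qquad
\|f\|_s^*=\sup_{\|v\|\le1}|f(v)|+[f]_s .
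\]
The norm $|Y|_s$ controls the norm of $H^s(\T_n;\mathsf H)$. So the usual product and composition rules apply to $S$ when $s>d/2$.

For $|\beta|\ge1$, integration by parts gives
\begin{equation}\label{comm}
\begin{split}
JD^\beta v&=D^\beta Jv+\mathcal O_{L^2}(\|v\|_{|\beta|-1}),\\
(-1)^{|\beta|}\langle F,JD^\beta v\rangle&=\langle D^\beta F,Jv\rangle+\mathcal O(|F|_{|\beta|-1}\|v\|).
\end{split}
\end{equation}
Both error terms come from $\vartheta^{|\beta|-1}\vartheta'\p^\beta\chi$, in which one horizontal derivative of $\chi$ is counted as part of $Jv$. From \eqref{comm} and \eqref{trace} we obtain
\begin{equation}\label{dual}
\|\langle F,J\cdot\rangle\|_s^*\le C|F|_s,\qquad [\omega(w,\cdot)]_s\le C\|w\|_{s-1}.
\end{equation}
In the same way, $[\,\cdot\,]_s$ of the functional $\int_{\D_n}F\chi+\int_{\T_n}F'\tr\chi$ is bounded by the corresponding norms of order $s$ of $F$ and $F'$.

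Three spaces of periodic pairs will occur:
\begin{itemize}
\item $\V_0$, on $\T_1$, where $\zeta$ and $\tr\chi$ have mean zero;
\item $\V_D$, where $\zeta=0$ and $\tr\chi=0$;
\item $\V_M$, where $\zeta$ and $\tr\chi$ are trigonometric polynomials with frequencies at most $M$.
\end{itemize}

\begin{lemma}\label{lemell}
Let $Y$ be a field whose $x$-derivatives of all orders are bounded in $\mathsf H$, with $\inf Y^0>-1$. Suppose that $B(w,v)=\langle S'(Y)Jw,Jv\rangle$ satisfies $B(v,v)\ge c\|v\|^2$ on one of these spaces $\V$. If $w\in\V$ and $B(w,\cdot)=f$ on $\V$, then for $s\ge1$
\[
\|w\|_s\le C(\|w\|_{s-1}+[f]_s),\qquad\text{and hence}\qquad \|w\|_s\le C\|f\|_s^* .
\]
The constants do not depend on $n$ or $M$.
\end{lemma}

\begin{proof}
Apply \eqref{comm} with $F=S'(Y)Jw$, and use that $S'(Y)$ is the identity where $\vartheta\neq1$. For $v\in\V$ this gives
\[
B(D^\beta w,v)=(-1)^{|\beta|}f(D^\beta v)+\mathcal O(\|w\|_{|\beta|-1}\|v\|).
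\]
Now take $v=D^\beta w\in\V$. The computation is justified by difference quotients.
\end{proof}

\section{Derivation of the amplitude equations}

\subsection{Steady flows}

For $p=(h,u)$ a \emph{cell solution} is a pair
\[
W_p=(h,u\cdot x)+\widetilde w_p,\qquad \widetilde w_p\in\V_0,\qquad E'(W_p)=0\ \text{ on }\V_0 .
\]
After subtracting a constant multiple of $t$ from the potential, $W_p$ solves \eqref{weak}. It is a steady flow, and we set $e(p)=E(W_p)/|\T_1|$, with the energy taken over one cell.

\begin{definition}\label{defstable}
A family $(W_p)_{p\in\mathcal U}$ of cell solutions, with $\mathcal U$ open and $\eta_p>-1$, is \emph{stable} if $\widetilde w_p$ depends smoothly on $p$ in every norm $\|\cdot\|_s$ and
\begin{equation}\label{stable}
E''(W_p)[v,v]\ge c\|v\|^2
\end{equation}
for all $n$ and all $v$ such that $Jv$ is periodic on $\T_n$. Here $c>0$ is independent of $n$ and locally uniform in $p$. The potential $\chi$ may have a linear part.
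\end{definition}

\begin{lemma}\label{lemfam}
Let $\sigma>0$.

{\rm(a)} For every $b$ there is a stable family on a neighborhood of $(-1,\infty)\times\{0\}$.

{\rm(b)} Let $\mathcal K$ be a compact subset of $\{h>-1,\ |u|<c_{\min}(H+h)\}$. If $b$ is sufficiently close to $H$ in $C^1$, there is a stable family on a neighborhood of $\mathcal K$.
\end{lemma}

\begin{proof}
We first continue a given cell solution which has finite norms $\|\cdot\|_s$ and satisfies \eqref{stable}. Let $B$ be its Hessian and fix $s>d/2+1$. By \eqref{dual} and Lemma \ref{lemell}, the map
\[
(p,w)\mapsto B^{-1}\big(E'((h,u\cdot x)+w)|_{\V_0}\big)
\]
is smooth in $\|\cdot\|_s$. Its $w$-derivative at the base point is the identity. The implicit function theorem gives a locally unique family. Inequality \eqref{stable} persists, since it is open with respect to $JW_p\in L^\infty(\T_1;\mathsf H)$.

For $s>d/2+1$ the proof of Lemma \ref{lemell} needs the coefficients only in $H^s$. Hence difference quotients raise the regularity of $W_p$ step by step. The implicit function theorem, applied at each $p$, then gives smooth dependence in every norm.

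(a) At $p=(h,0)$ take $W_p=(h,0)$. The Hessian is the sum of $\int g\zeta^2+\sigma|\nabla\zeta|^2$ and the Dirichlet integral of $\chi$ in the layer below the level $h$. It satisfies \eqref{stable}. The local families fit together by local uniqueness.

(b) For $b=H$ take $W_p=(h,u\cdot x)$. After an integration by parts, the Hessian is the form in (a) plus $2\int\zeta\,u\cdot\nabla\tr\chi$. A mode $\xi$ of $\tr\chi$ has Dirichlet integral at least $|\xi|\tanh(|\xi|(H+h))$ times its squared amplitude. By \eqref{speed}, the additional term is therefore at most $|u|/c_{\min}(H+h)$ times the form in (a). This also holds for the linear part of $\chi$, which corresponds to $\xi\to0$. So \eqref{stable} holds.

A nearby bottom is flattened by a vertical diffeomorphism which is the identity on the support of $\vartheta$. This changes the quadratic part of $E$ slightly in $L^\infty$, and the same continuation argument applies.
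\end{proof}

\subsection{Derivation of the Whitham system}

Put $\eta_j=h_j+\widetilde\eta_j$, and make the ansatz
\begin{equation}\label{ansatz}
\eta^{\app}=\sum_{j=0}^N\eps^j\eta_j,\qquad
\phi^{\app}=\sum_{j=0}^N\eps^j\big(\eps^{-1}\Phi_j+\widetilde\phi_j\big).
\end{equation}
Here $h_j,\Phi_j$ are functions of $(T,X)$, and $\widetilde w_j=(\widetilde\eta_j,\widetilde\phi_j)$ is a function of $(T,X)$ with values in $\V_0$. Let $p_j=(h_j,u_j)=(h_j,\nabla_X\Phi_j)$. Then $JW^{\app}=\sum\eps^jY_j$ with
\[
Y_j=J\widetilde w_j+(h_j,0,(u_j,0))+\big(0,\nabla_X\eta_{j-1},(\nabla_X\widetilde\phi_{j-1},0)\big).
\]
Terms with index $-1$ or $N+1$ in the ansatz are zero. We expand $S(JW^{\app})=\sum\eps^jS_j$. At order $\eps^j$, equation \eqref{weak} requires that for each $(T,X)$ and all $v=(\zeta,\chi)$ periodic on $\T_1$,
\begin{equation}\label{order}
\begin{split}
\langle S_j,Jv\rangle={}&\int_{\T_1}\big(\dv_XS^1_{j-1}-\p_T\Phi_j-\p_T\tr\widetilde\phi_{j-1}\big)\zeta\\
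&+\int_{\T_1}\p_T\eta_{j-1}\tr\chi+\int_{\D_1}(\dv_XS^2_{j-1})\chi .
\end{split}
\end{equation}
The operator $\dv_X$ acts on horizontal components. We impose \eqref{order} for $v\in\V_0$, for $v=(1,0)$, and, at order $j+1$, for $v=(0,1)$. The last two conditions read
\begin{equation}\label{means}
\p_T\Phi_j+\overline{S_j^0}=\dv_X\overline{S^1_{j-1}},\qquad \p_Th_j+\dv_X\overline{S^2_j}=0 .
\end{equation}

For $j=0$ the condition on $\V_0$ is the cell problem, so $\widetilde w_0=\widetilde w_{p_0}$. Since $\p_p\widetilde w_p\in\V_0$, we have $\p_he=\overline{S_0^0}$ and $\p_{u_k}e=\overline{S_0^2\cdot \mathbf e_k}$. Hence \eqref{means} is the Whitham system \eqref{whitham}.

Differentiating the cell problem in a direction $q$ gives
\[
e''(p)[q,q]=|\T_1|^{-1}E''(W_p)[\p_qW_p,\p_qW_p]\ge c'|q|^2 .
\]
Thus $e''$ symmetrizes \eqref{whitham}. Smooth data with values in $\mathcal U$ therefore have smooth local solutions.

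For $j\ge1$, the field $S_j$ equals $S'(Y_0)Y_j$ plus terms known from earlier steps. By \eqref{stable} and Lemma \ref{lemell}, the condition on $\V_0$ has the unique solution
\[
\widetilde w_j=(\p_p\widetilde w_p)\,p_j+w_j^\sharp,
\]
where $w_j^\sharp$ is known and smooth in $(T,X)$ in every norm $\|\cdot\|_s$. Consequently $\overline{S^0_j}$ and the horizontal part of $\overline{S_j^2}$ form the vector $e''(p_0)p_j$, up to known terms. So \eqref{means} is the linearization of \eqref{whitham} with a known source. It is symmetric hyperbolic, and we solve it with zero initial data. In this way \eqref{order} holds for all $j\le N$, on the whole interval on which $p_0$ is smooth.

\subsection{Derivation of the inviscid Burgers equation}\label{secburg}

Near the rest states $e$ and $\eta_p$ are even in $u$. Hence
\[
\eta_p=h+\mathcal O(|u|^2),\qquad e=\tfrac12gh^2+\tfrac12K(h)u\cdot u+\mathcal O(|u|^4).
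\]
Here $K(h)u\cdot u$ is the least Dirichlet integral per unit area of a potential with mean gradient $u$ in the layer $-b<y<h$.

For $d=1$ the larger characteristic speed of \eqref{whitham} is $\sqrt{gK(h)}+K'(h)u+\mathcal O(u^2)$. Let $\mathfrak p(h)$ be the integral curve of its eigenvector through $0$, so that $\mathfrak p'(0)=(1,\sqrt{g/K(0)})$. Along this curve the speed is $c_0+c_1h+\mathcal O(h^2)$, where
\begin{equation}\label{c0c1}
c_0=\sqrt{gK(0)},\qquad c_1=\tfrac32K'(0)\sqrt{g/K(0)} .
\end{equation}
Put $a=\eps^\alpha$. The simple wave $p=\mathfrak p\big(aA_a(aT,X-c_0T)\big)$ solves \eqref{whitham} exactly if $A_a$ solves a scalar equation
\[
\p_\tau A_a+(c_1A_a+\mathcal O(a))\p_XA_a=0 .
\]
Let $A$ be as in Theorem \ref{thB} and $A_a(0)=A(0)$. By the method of characteristics, $A_a=A+\mathcal O(a)$ in every $C^s$ on $[0,T_0]$.

\section{Estimates for the residual}

From now on $\sigma>0$, $\alpha\in[0,2)$, $a=\eps^\alpha$, and $\mu=\eps a$. We assume:

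\medskip
{\bf (H)} $p$ is a smooth solution of \eqref{whitham} on $[0,T_0/a]\times\T_1$ with curl-free $u$. If $\alpha=0$, it is a fixed solution with values in the parameter set of a stable family. If $\alpha>0$, we use the family of Lemma \ref{lemfam}(a), and $\|p(T)\|_{H^s(\T_1)}\le C_sa$ for all $s$.
\medskip

\begin{lemma}\label{lemres}
Assume {\rm(H)} and let $\kappa'>0$. If $N$ is large enough, then $W^{\app}$ from \eqref{ansatz}, with a small function of $t$ added to $\eta^{\app}$, has the following properties on $[0,T_0/\mu]$.

{\rm(i)} The difference $JW^{\app}-(JW_p)|_{p=p(\eps t,\eps x)}$ and its derivatives in $(t,x)$ are $\mathcal O(\eps\sqrt a)$ in $L^\infty(\T_n;\mathsf H)$. The same holds for the corresponding difference of $\nabla\psi$ in $L^\infty$. All derivatives of $JW^{\app}$ in $(t,x)$ are bounded in $L^\infty(\T_n;\mathsf H)$, and those containing $\p_t$ are $\mathcal O(\mu)$.

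{\rm(ii)} The residual $f=E'(W^{\app})-\omega(\p_tW^{\app},\cdot)$ satisfies $\|\p_t^if\|_s^*\le C_{i,s}\eps^{\kappa'}$ for all $i,s$.
\end{lemma}

\begin{proof}
\emph{Size of the coefficients.} We claim that $p_j$, $\widetilde w_j$, and their $(T,X)$-derivatives are $\mathcal O(a^{1-j/2})$, and that $w_j^\sharp=\mathcal O(a^{(3-j)/2})$, in all norms. For $\alpha=0$ this is clear. For $\alpha>0$ we use induction on $j$.

The linear system for $p_j$ has growth rate $\mathcal O(a)$ in every $H^s$ and is solved for $T\le T_0/a$. So it suffices to show that its source is $\mathcal O(a^{2-j/2})$. We write $\equiv$ for equality up to this order, and set $p_j=0$ to compute the source.

We have $S(0)=0$ and $S'(0)Y=(gY^0,\sigma Y^1,Y^2)$. By the induction hypothesis, all terms that are at least quadratic, and all linear terms with index at most $j-2$, are $\equiv0$. The remaining linear terms have index $j-1$, which gives the bound for $w_j^\sharp$.

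Let $(0,\theta_k)\in\V_0$ be the correctors of the rest state, defined by $\int(\mathbf e_k+\nabla\theta_k)\cdot\nabla\chi=0$ for all periodic $\chi$. Then
\[
\widetilde w_{j-1}\equiv(0,\theta_l\p_l\Phi_{j-1}),\qquad
S^2_{j-1}\equiv(\mathbf e_l+\nabla\theta_l)\p_l\Phi_{j-1},\qquad
\overline{S_j^0}\equiv0,\qquad \overline{S^1_{j-1}}\equiv0 .
\]
Using \eqref{order} with $v=(0,\theta_k)$ we find
\[
\overline{S^2_j\cdot\mathbf e_k}=\overline{S^2_j\cdot(\mathbf e_k+\nabla\theta_k)}-\overline{S_j^2\cdot\nabla\theta_k}
\equiv(m_{ilk}-m_{ikl})\p_i\p_l\Phi_{j-1},
\]
where $m_{ilk}=\overline{\theta_l(\delta_{ik}+\p_i\theta_k)}$. The coefficient is antisymmetric in $(l,k)$, so the divergence of this expression vanishes. This proves the claim.

Hence the $j$-th term of $JW^{\app}$ is $\mathcal O(a\varrho^j)$, with $\varrho=\eps/\sqrt a=\eps^{1-\alpha/2}$. This gives (i).

\emph{The residual.} We transfer \eqref{order} from the cell to $\T_n$. Expand it in a Fourier series in $X$. By summing translates of the test function, the identity for each coefficient holds for test functions on $\T_n$. Apply the identity for the mode $e^{il\cdot X}$ to $e^{i\eps l\cdot x}v$, and sum over $l$. We obtain \eqref{order} on $\T_n$ with $X=\eps x$, and with the additional terms
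\[
\eps\int(\dv_XS_j^1)\zeta+\eps\int(\dv_XS_j^2)\chi
\]
on the left. After multiplication by $\eps^j$ and summation over $j\le N$, these terms telescope. What remains is
\[
\begin{split}
f(v)={}&\Big\langle S(JW^{\app})-\sum_{j\le N}\eps^jS_j,Jv\Big\rangle\\
&-\eps^{N+1}\Big(\int(\dv_XS_N^1-\p_T\tr\widetilde\phi_N)\zeta+\int\p_T\eta_N\tr\chi+\int(\dv_XS_N^2)\chi\Big).
\end{split}
\]
By Taylor's formula all coefficients here are $\mathcal O(\varrho^{N+1})$, as smooth functions of $(T,X)$ with values in the cell spaces. Their norms on $\T_n$, with any number of time derivatives, are therefore $\mathcal O(\varrho^{N+1}\eps^{-d/2})$.

Finally, $f((0,1))=-\frac d{dt}\int\eta^{\app}$. We subtract from $\eta^{\app}$ the mean of $\eta^{\app}(t)-\eta^{\app}(0)$, which is $\mathcal O(\varrho^{N+1}/\mu)$ with all derivatives. Then $f$ vanishes on constant $\chi$. So we may normalize $\tr\chi$ to have mean zero and use the Poincar\'e inequality after \eqref{trace}. With \eqref{dual} we get
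\[
\|\p_t^if\|_s^*\le C\varrho^{N+1}\eps^{-3-d/2},
\]
which proves (ii) for large $N$.
\end{proof}

\section{The error estimates}\label{secerr}

Here is the precise approximation result. We write $\psi^{\app}=\tr\phi^{\app}$.

\begin{theorem}\label{thmain}
Assume {\rm(H)}, and let $\kappa>1+\alpha$ and $s\ge0$. Then there are $N,s',C,\eps_0$ such that the following holds for $\eps=1/n<\eps_0$. Suppose that $\psi(0)-\psi^{\app}(0)$ is periodic and
\[
\|(\eta-\eta^{\app},\nabla\psi-\nabla\psi^{\app})(0)\|_{H^{s'}(\T_n)}\le\eps^\kappa .
\]
Then the water wave problem has a unique solution on $[0,T_0/\eps^{1+\alpha}]$ with these data, and on this interval
\[
\|(\eta-\eta^{\app},\nabla\psi-\nabla\psi^{\app})(t)\|_{H^{s}(\T_n)}\le C\eps^\kappa .
\]
\end{theorem}

Theorems \ref{thW} and \ref{thB} follow from Theorem \ref{thmain}, Lemma \ref{lemfam}(a), Lemma \ref{lemres}(i), and Section \ref{secburg}.

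The key step is that stability survives slow modulation. The potential cannot simply be cut off, since its long wave part is not controlled in $L^2$. We cut off the gradient of that part instead.

\begin{lemma}\label{lemcoer}
There is $c'>0$ such that $E''(W^{\app}(t))[v,v]\ge c'\|v\|^2$ for all small $\eps$, all $t\in[0,T_0/\mu]$, and all $v$ periodic on $\T_n$.
\end{lemma}

\begin{proof}
Let $Q_p(Z)=\langle S'(JW_p)Z,Z\rangle$, and put $\delta=\eps^{1/4}$. Let $c$ be the constant in \eqref{stable} on a compact set containing the range of $p$.

\emph{Frozen coefficients.} Let $w$ be periodic on $\T_n$, and let $\mathbf m(x)$ be any vector field on $\T_n$ with frequencies at most $2\delta$. We claim that
\begin{equation}\label{frozen}
Q_p(Z)\ge(c-C\delta)\|Z\|_{L^2}^2\qquad\text{for}\qquad Z=Jw+(0,0,(\mathbf m,0)).
\end{equation}
Both sides are diagonal in the Bloch decomposition $Z=\sum_le^{il\cdot x}Z_l$, where $Z_l$ is $\Gamma$-periodic and $l$ lies in the Brillouin zone. For $|l|>2\delta$ the field $\mathbf m$ does not contribute, and \eqref{stable} applies directly.

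For $|l|\le2\delta$, let $(\zeta_l,\chi_l)$ be the component of $w$, and let $\mathbf m_l$ be the constant component of $\mathbf m$. Write $\chi_l=m_0+\chi'$, where $m_0$ is constant and $\tr\chi'$ has mean zero. Then
\[
Z_l=Jv'+(0,il\zeta_l,(il\chi',0)),\qquad v'=\big(\zeta_l,\ \chi'+(\mathbf m_l+ilm_0)\cdot x\big).
\]
The vector $\mathbf m_l+ilm_0$ is the mean over the strip of the horizontal gradient of the potential in $v'$. Hence $\|\chi'\|_{L^2}\le C\|\nabla\chi'\|_{L^2}\le C\|v'\|$ on the cell. So $Z_l=Jv'+\mathcal O(\delta\|v'\|)$, and \eqref{stable} for $v'$ gives \eqref{frozen}.

\emph{Localization.} Given $v=(\zeta,\chi)$, let $\chi^\flat(x)$ be the part of $\tr\chi$ with frequencies at most $\delta$, and let $\chi^\sharp=\chi-\chi^\flat$. By \eqref{trace},
\[
\|\chi^\sharp\|_{L^2}\le C\delta^{-1}\|v\| .
\]
Choose a real function $\rho$ on $\T_n$ with frequencies at most $\sqrt\eps$ such that
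\[
\int\rho^2=1,\qquad \int\rho(x)^2\operatorname{dist}(x,0)\,dx\le C\eps^{-1/2}.
\]
It is obtained by rescaling, periodizing, and normalizing a Schwartz function with compactly supported Fourier transform. With $\rho_{x'}=\rho(\cdot-x')$ we have $\rho_{x'}Jv=Z_{x'}-R_{x'}$, where
\[
\begin{split}
Z_{x'}&=J(\rho_{x'}\zeta,\rho_{x'}\chi^\sharp)+(0,0,(\rho_{x'}\nabla\chi^\flat,0)),\\
R_{x'}&=(0,\zeta\nabla\rho_{x'},(\chi^\sharp\nabla\rho_{x'},0)).
\end{split}
\]
The field $Z_{x'}$ has the form required in \eqref{frozen}. Since $\|\nabla\rho\|_{L^2}\le\sqrt\eps$, we have
\[
\int\|R_{x'}\|_{L^2}^2dx'\le C\eps\delta^{-2}\|v\|^2=C\delta^2\|v\|^2 .
\]
The Hessian acts pointwise in $x$. By Lemma \ref{lemres}(i), its coefficients at $x$ differ from those of $Q_{p(\eps t,\eps x')}$ by at most $C\eps(1+\operatorname{dist}(x,x'))$. Therefore
\[
\begin{split}
E''(W^{\app})[v,v]&=\int_{\T_n}Q_{p(\eps t,\eps x')}(\rho_{x'}Jv)\,dx'+\mathcal O(\sqrt\eps\|v\|^2)\\
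&\ge(c-C\delta)\|v\|^2 .\qedhere
\end{split}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Put $\nu=\eps^\kappa$, so that $\nu/\mu\to0$. Choose $N$ such that $\|\p_t^if\|_s^*\le C_{i,s}\mu\nu$ for all $i,s$. Let
\[
r=(\zeta,\chi)=W-W^{\app},\qquad Y=JW^{\app},\qquad y=Jr,
\]
and write $r_j=\p_t^jr$, $y_j=\p_t^jy$. The error satisfies
\begin{equation}\label{err}
\omega(\p_tr,v)=\langle G,Jv\rangle+f(v),\qquad G=S(Y+y)-S(Y).
\end{equation}
Fix an integer $m\ge s+d+4$, and set
\[
\mathcal N=\sum_{j\le m}\|r_j\|,\qquad \tn r=\sum_{j+l\le m}\|r_j\|_l .
\]

\emph{Step 1: Galerkin approximation and initial values.} We look for $r\in\V_M$ satisfying \eqref{err} for all $v\in\V_M$, with Fourier truncated data.

For $v\in\V_D$, equation \eqref{err} is a linear Dirichlet problem for $\chi$. It determines $\chi$ as a smooth function of $t$ and of the surface values $r^\circ=(\zeta,\tr\chi)$. The remaining equations form a smooth ordinary differential equation for $r^\circ$. All estimates below are uniform in $M$.

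Let $l>d/2$. Differentiate \eqref{err} $j$ times in $t$ and test it with $D^\beta v$, where $v\in\V_M$ is independent of $z$ and $|\beta|\le l$. By \eqref{dual} and the product rule in $H^l$,
\[
\|r_{j+1}^\circ\|_{H^{l-1}}\le C\Big(\sum_{i\le j}\|r_i\|_l+\nu\Big),
\]
as long as the right side is small.

Next extend $r^\circ_j$ independently of $z$, and apply Lemma \ref{lemell} on $\V_D$ to $r_j-r_j^\circ$. The equation on $\V_D$ is linear in $\chi$, so every nonlinear term carries a derivative of $\zeta$ or $\zeta$ itself. The nonlinear term containing $\p_t^j\chi$ can be absorbed. This gives, under the same proviso,
\[
\|r_j\|_l\le C\Big(\|\p_t^j\zeta\|_{H^{l+1}}+\|\nabla\tr\p_t^j\chi\|_{H^l}+\sum_{i<j}\|r_i\|_l+\nu\Big).
\]
Thus each time derivative costs at most two space derivatives. With $s'=2m+d+2$ we obtain $\tn{r(0)}\le C\nu$.

We now work on the maximal interval on which $\tn r\le\mu$. There Sobolev's inequality gives
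\begin{equation}\label{low}
\|y_j\|_{L^\infty(\T_n;\mathsf H)}\le C\mu\qquad\text{for }j\le(m+1)/2 .
\end{equation}

\emph{Step 2: Time derivatives.} For $j\le m$ write $\p_t^jG=A_jy_j+g_j$, where
\[
A_0=\int_0^1S'(Y+\tau y)\,d\tau,\qquad g_0=0,\qquad A_j=S'(Y+y)\quad(j\ge1).
\]
The operators $A_j$ are symmetric. By \eqref{low} and Lemma \ref{lemres}(i), they satisfy $A_j=S'(Y)+\mathcal O(\mu)$ and $\p_tA_j=\mathcal O(\mu)$.

The remainder $g_j$ vanishes below $z=-1$ and contains $y_i$ only for $i<j$. Consider any term in the chain rule expansion of $g_j$ or $\p_tg_j$. It contains a factor $y_i$ with $1\le i\le j$, or else a coefficient of size $\mathcal O(|y|)$. We put the highest such factor in $L^2$. There is at least one further factor, and each further factor is either a time derivative of $Y$ or some $y_i$ with $i\le(m+1)/2$. All of these are $\mathcal O(\mu)$. Hence
\[
\|g_j\|_{L^2}+\|\p_tg_j\|_{L^2}\le C\mu\mathcal N .
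\]

Now differentiate \eqref{err} $j$ times and test it with $v=r_{j+1}$. The left side vanishes because $\omega$ is antisymmetric. Therefore the quantity
\[
\mathcal E_j=\tfrac12\langle A_jy_j,y_j\rangle+\langle g_j,y_j\rangle+(\p_t^jf)(r_j)
\]
satisfies
\begin{equation}\label{energy}
\frac{d\mathcal E_j}{dt}=\tfrac12\langle(\p_tA_j)y_j,y_j\rangle+\langle\p_tg_j,y_j\rangle+(\p_t^{j+1}f)(r_j).
\end{equation}
By Lemma \ref{lemcoer}, the sum $\mathcal E=\nu^2+\sum_{j\le m}\mathcal E_j$ is comparable to $\nu^2+\mathcal N^2$. So \eqref{energy} gives $d\mathcal E/dt\le C\mu\mathcal E$. Gronwall's inequality yields $\mathcal N\le C\nu$ for $t\le T_0/\mu$.

\emph{Step 3: Space derivatives.} Let $l\ge1$ and $j+l\le m$. With $B=E''(W^{\app})$, the $j$ times differentiated equation is
\[
B(r_j,v)=\omega(r_{j+1},v)-\langle\p_t^jG-S'(Y)y_j,Jv\rangle-(\p_t^jf)(v).
\]
Each term of $\p_t^jG-S'(Y)y_j$ either contains a time derivative of $Y$ or is at least quadratic in $y$. In a product of total order at most $m$, all factors but one have order at most $m/2$, and these are bounded in $L^\infty$ by $C\tn r$. Hence
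\[
|\p_t^jG-S'(Y)y_j|_l\le C(\mu+\tn r)\tn r\le C\mu\tn r .
\]
Lemma \ref{lemell} on $\V_M$ and \eqref{dual} give
\[
\|r_j\|_l\le C\big(\|r_j\|_{l-1}+\|r_{j+1}\|_{l-1}+\mu\tn r+\nu\big).
\]
By induction on $l$ we get $\tn r\le C(\mathcal N+\nu+\mu\tn r)$. Thus $\tn r\le C\nu\le\mu/2$ for small $\eps$.

\emph{Step 4: Conclusion.} The mean of $\tr\chi$, which the norms do not see, is found by integrating \eqref{err} with $v=(1,0)$. So the Galerkin solutions exist on $[0,T_0/\mu]$ and satisfy $\tn r\le C\nu$. By the Arzel\`a--Ascoli theorem a subsequence converges, as $M\to\infty$, to a solution of \eqref{err} with the same bound. The stated estimate follows from \eqref{trace}.

For uniqueness apply \eqref{energy} with $j=0$ and $f=0$ to the difference of two solutions. The form $A_0$ is positive as long as they are close, so Gronwall's inequality and a continuity argument show that they coincide.
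\end{proof}

\section{Failure of the approximation}

In this section we prove Theorem \ref{thF}. We return to physical coordinates.

\subsection{The steady flows}

For a given surface and mean velocity, the Neumann problem determines the potential. The flow is steady if and only if the Bernoulli expression
\[
\tfrac12|\nabla\phi|^2+g\eta-\sigma\Big(\frac{\eta'}{\sqrt{1+\eta'^2}}\Big)'
\]
is constant on the surface. Put $\iota=2$ if $\sigma>0$ and $\iota=1$ if $\sigma=0$. By Schauder theory this expression is a smooth function of $(\eta,u,\gamma)$ from $C^{j+\iota,1/2}\times\R^2$ to $C^{j,1/2}$ for $j\ge1$. At the flat state its derivative in $\eta$ is the multiplier
\[
P_0(\xi)=g+\sigma\xi^2-u^2\xi\coth(\xi H)=\xi\coth(\xi H)\big(c(|\xi|)^2-u^2\big).
\]
It is elliptic of order $\iota$ and has no zeros with $|\xi|>k$. So it is invertible on $\pi/k$-periodic functions of mean zero.

The implicit function theorem and elliptic regularity give smooth steady flows depending smoothly on $(p,\gamma)$. At $\gamma=0$ we have $e=\frac12gh^2+\frac12(H+h)u^2$, which is strictly convex near $(0,u)$. This persists for small $\gamma$.

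Let $(V,Z)$ be the velocity at the surface of the flow $(\eta_*,\psi_*)$. The kinematic and Bernoulli conditions give, up to $\mathcal O(\gamma^2)$,
\begin{equation}\label{first}
\eta_*=\gamma\eta_1\cos2kx,\qquad Z=u\eta_*',\qquad V=u(1+\tau),\qquad \tau=-\frac{g+4\sigma k^2}{u^2}\eta_* .
\end{equation}
Here $\eta_1\ne0$. Otherwise the first order correction of the potential would have vanishing Cauchy data at $y=0$, up to a constant, whereas its $y$-derivative at $y=-H$ is $2ku\sin2kx$.

\subsection{An unstable eigenvalue}

We consider $2\pi/k$-periodic perturbations $\zeta=\eta-\eta_*$ of mean zero, and $\chi=\psi-\psi_*-Z\zeta$ modulo constants. In these variables the linearized problem has the classical form \cite{La}
\begin{equation}\label{lin}
\p_t\zeta=\mathcal G\chi-(V\zeta)',\qquad \p_t\chi=-V\chi'-\mathcal A\zeta .
\end{equation}
Here $\mathcal G$ is the Dirichlet--Neumann operator of the steady domain, and
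\[
\mathcal A\zeta=(g+VZ')\zeta-\sigma\big((1+\eta_*'^2)^{-3/2}\zeta'\big)' .
\]
Call the generator of \eqref{lin} $\mathcal L$. Eliminating $\chi$, we see that $\lambda$ is an eigenvalue if and only if
\[
P(\lambda)=\mathcal A+(\lambda+V\p_x)\mathcal G^{-1}(\lambda+\p_xV)
\]
has a kernel, as a map from $H^\iota$ functions of mean zero to $L^2$ modulo constants.

The complex potential of the steady flow, divided by $u$, maps the fluid conformally onto a strip of depth $H'=H+\mathcal O(\gamma^2)$. On the surface it induces the coordinate $\tilde x=\psi_*(x)/u$, with $d\tilde x/dx=1+\tau+\mathcal O(\gamma^2)$. In this coordinate
\[
\mathcal G=\frac{d\tilde x}{dx}\,\tilde D\tanh(H'\tilde D),\qquad \tilde D=-i\p_{\tilde x}.
\]
In particular $P(\lambda)$ is elliptic of order $\iota$ and Fredholm of index zero.

At $\gamma=0$ the symbol of $P(\lambda)$ is $P_0(\xi)+2iu\lambda\coth(\xi H)+\mathcal O(\lambda^2)$. For $\lambda=0$ its kernel is spanned by $\cos kx$ and $\sin kx$.

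To find the first order term in $\gamma$, substitute $V\zeta=uF(\tilde x)$. Up to $\mathcal O(\gamma^2)$ we get
\[
\int\zeta P(0)\zeta\,dx=\int\Big((g+u^2\eta_*''-3g\tau)F^2+\sigma(1+\tau)\big(((1-\tau)F)'\big)^2-u^2F\tilde D\coth(H\tilde D)F\Big)d\tilde x .
\]
The substitution is the identity up to $\mathcal O(\gamma)$, so it does not change the first order term on the kernel. This term is the integral of
\[
(u^2\eta_*''-3g\tau)F^2+\sigma\big(\tau F'^2-2F'(\tau F)'\big).
\]
We insert \eqref{first} and use $u=c(k)$. The mean of this expression is $\gamma Q$ for $F=\cos k\tilde x$ and $-\gamma Q$ for $F=\sin k\tilde x$, where
\[
Q=\frac{\eta_1(g+\sigma k^2)}{4u^2}\Big(3(g+4\sigma k^2)-4(g+\sigma k^2)\tanh^2(kH)\Big).
\]
The mixed term vanishes by parity.

We have $Q\ne0$. For $\sigma=0$ this is our assumption. For $\sigma>0$ we have $c(2k)>c(k)$, because $k$ is the largest root. This says that
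\[
g+4\sigma k^2>(g+\sigma k^2)(1+\tanh^2(kH)),
\]
so the bracket in $Q$ is positive.

Lyapunov--Schmidt reduction now turns $P(\lambda)\zeta=0$, for small real $\lambda$ and $\gamma$, into the vanishing of the determinant of the real matrix
\[
2u\lambda\coth(kH)\begin{pmatrix}0&1\\-1&0\end{pmatrix}+2\gamma Q\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\mathcal O(\lambda^2+\gamma^2).
\]
The determinant is $4u^2\lambda^2\coth^2(kH)-4\gamma^2Q^2+\mathcal O(|\lambda|^3+|\gamma|^3)$. It is negative at $\lambda=0$, and positive at $\lambda=C|\gamma|$ for a large fixed $C$. So $\mathcal L$ has a positive eigenvalue for all small $\gamma\ne0$. We fix such a $\gamma$.

\subsection{Nonlinear instability}

For $R=(\zeta,\chi)$ put $\|R\|_\bullet^2=\int\zeta\mathcal A\zeta+\chi\mathcal G\chi$. Since $g+VZ'>0$, we have $\|R\|_{L^2}\le C\|R\|_\bullet\le C'\|R\|_{H^1}$. Along \eqref{lin},
\[
\frac12\frac d{dt}\|R\|_\bullet^2=-\int(\mathcal A\zeta)(V\zeta)'-\int(\mathcal G\chi)V\chi'\le C_0\|R\|_\bullet^2 .
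\]
The first integral is estimated by integration by parts. For the second we pass to $\tilde x$, where the symmetric part of the operator involved is a commutator of order one.

So the real eigenvalues are at most $C_0$. Choose one, $\lambda>0$, which exceeds half of their supremum. Let $R_1=(\zeta_1,\chi_1)$ be a real eigenfunction. It is smooth and $\zeta_1\neq0$. For $j\ge2$ the operator $P(j\lambda)$ is injective, elliptic, and of index zero. Hence $j\lambda-\mathcal L$ is invertible on smooth functions.

Write the full problem as $\p_tR=\mathcal F(R)$, with $\mathcal F(0)=0$ and $\mathcal F'(0)=\mathcal L$. The map $\mathcal F$ is smooth near $0$ from $H^{l+2}$ to $H^l$ for $l\ge2$. This follows as in Step 1 of Section \ref{secerr}, where only the Dirichlet problem is used, so $\sigma=0$ is allowed.

Fix $N\ge2$ with $N\lambda>C_0$, and put $q=\delta e^{\lambda t}$. Equating powers of $q$ and inverting $j\lambda-\mathcal L$, we find smooth $R_2,\dots,R_N$ such that
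\[
R^{\app}=\sum_{j=1}^Nq^jR_j\qquad\text{satisfies}\qquad \p_tR^{\app}-\mathcal F(R^{\app})=\mathcal O(q^{N+1})\quad\text{in }H^2 .
\]
We take the data $R(0)=R^{\app}(0)$ and $s=8N$.

Suppose that a solution with these data satisfies $\|R\|_{H^s}\le1$ until $q$ reaches a small value $q_0$, to be chosen independently of $\delta$. Put $\Xi=R-R^{\app}$. As long as $\|\Xi\|_\bullet\le q^N$, interpolation between $L^2$ and $H^s$ gives
\[
\|\Xi\|_{H^4}\le Cq^{N(1-4/s)}=Cq^{N-1/2}.
\]
Then $\|R\|_{H^4}\le Cq$, and so
\[
\|\mathcal F(R)-\mathcal F(R^{\app})-\mathcal L\Xi\|_{H^2}\le Cq\|\Xi\|_{H^4}\le Cq^{N+1/2}.
\]
Therefore $\frac d{dt}\|\Xi\|_\bullet\le C_0\|\Xi\|_\bullet+Cq^{N+1/2}$. Since $\Xi(0)=0$ and $N\lambda>C_0$, it follows that
\[
\|\Xi\|_\bullet\le Cq^{N+1/2}\le\tfrac12q^N
\]
if $q_0$ is small. So the bound $\|\Xi\|_\bullet\le q^N$ persists until $q=q_0$.

At the time $t=\lambda^{-1}\log(q_0/\delta)$ we then have
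\[
\|\zeta\|_{L^2}\ge q_0\|\zeta_1\|_{L^2}-Cq_0^2\ge\tfrac12q_0\|\zeta_1\|_{L^2}.
\]
For sufficiently small $\delta_0$, inequality \eqref{stay} implies $\|R\|_{H^s}\le1$ and contradicts this lower bound. This proves Theorem \ref{thF}. \qed

\section{Discussion}

We end with an interpretation of the threshold and with the questions that remain open.

On a current $u$, a wave that runs upstream with phase speed $c(k)<|u|$ has negative energy. Over a flat bottom this is harmless, because the current can be removed by a Galilean transformation. A periodic bottom fixes a frame and couples waves whose wave numbers differ by a vector of the dual lattice. It can then create waves of positive and negative energy together, at a rate independent of $\eps$. If $|u|<c_{\min}$ there are no waves of negative energy, and the energy estimate closes. This is the mechanism of Landau's criterion for superfluidity.

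In the Boussinesq model of \cite{BDS} the phase speed grows at high frequencies, as it does for $\sigma>0$. The smallness assumption in their Whitham theorem plays the role of our stability condition. Theorem \ref{thW} shows that their model predicts the behavior of capillary-gravity waves correctly. Theorem \ref{thF} shows that the prediction does not extend to pure gravity waves.

We have not treated steady flows that are spectrally stable but have indefinite energy. Our data are prepared, since they lie close to \eqref{ansatz}, and they are periodic on the long scale. Theorem \ref{thF} disproves the approximation in $C^s$ for large $s$, but it does not identify a weak limit after the instability has developed. Finally, we prove no positive result for $\sigma=0$. Theorem \ref{thF} does not exclude one for analytic data or in the Burgers regime.

\begin{thebibliography}{99}

\bibitem{AL} B. Alvarez-Samaniego, D. Lannes, Large time existence for 3D water-waves and asymptotics, Invent. Math. 171 (2008), 485--541.

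\bibitem{BCS} R. Bauer, P. Cummings, G. Schneider, A model for the periodic water wave problem and its long wave amplitude equations, CRC Preprint 2018/43, Karlsruhe Institute of Technology.

\bibitem{BDS} R. Bauer, W.-P. D\"ull, G. Schneider, The KdV, the Burgers, and the Whitham limit for a spatially periodic Boussinesq model, arXiv:1608.05632.

\bibitem{CGNS} W. Craig, P. Guyenne, D. P. Nicholls, C. Sulem, Hamiltonian long-wave expansions for water waves over a rough bottom, Proc. R. Soc. A 461 (2005), 839--873.

\bibitem{CLS} W. Craig, D. Lannes, C. Sulem, Water waves over a rough bottom in the shallow water regime, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 233--259.

\bibitem{DH} C. M. Dafermos, W. J. Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics, Arch. Rational Mech. Anal. 87 (1985), 267--292.

\bibitem{EM} W. E, P. Ming, Cauchy--Born rule and the stability of crystalline solids: dynamic problems, Acta Math. Appl. Sin. Engl. Ser. 23 (2007), 529--550.

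\bibitem{FM} T. Fradin, B. Melinand, Large-time existence for the gravity water waves equations, arXiv:2611.32994.

\bibitem{GMT} G. Geymonat, S. M\"uller, N. Triantafyllidis, Homogenization of nonlinearly elastic materials, microscopic bifurcation and macroscopic loss of rank-one convexity, Arch. Rational Mech. Anal. 122 (1993), 231--290.

\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{Ig} T. Iguchi, A shallow water approximation for water waves, J. Math. Kyoto Univ. 49 (2009), 13--55.

\bibitem{KN} T. Kano, T. Nishida, Sur les ondes de surface de l'eau avec une justification math\'ematique des \'equations des ondes en eau peu profonde, J. Math. Kyoto Univ. 19 (1979), 335--370.

\bibitem{La} D. Lannes, The Water Waves Problem: Mathematical Analysis and Asymptotics, Amer. Math. Soc., 2013.

\bibitem{Lu} J. C. Luke, A variational principle for a fluid with a free surface, J. Fluid Mech. 27 (1967), 395--397.

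\bibitem{MG} B. M\'esognon-Gireau, The Cauchy problem on large time for the water waves equations with large topography variations, arXiv:1407.4369.

\bibitem{RP} R. R. Rosales, G. C. Papanicolaou, Gravity waves in a channel with a rough bottom, Stud. Appl. Math. 68 (1983), 89--102.

\bibitem{RT} F. Rousset, N. Tzvetkov, Transverse instability of the line solitary water-waves, Invent. Math. 184 (2011), 257--388.

\bibitem{SSZ} G. Schneider, D. A. Sunny, D. Zimmermann, The NLS approximation makes wrong predictions for the water wave problem in case of small surface tension and spatially periodic boundary conditions, J. Dynam. Differential Equations 27 (2015), 1077--1099.

\bibitem{Yih} C.-S. Yih, Instability of surface and internal waves, Adv. Appl. Mech. 16 (1976), 369--419.

\bibitem{Za} V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, J. Appl. Mech. Tech. Phys. 9 (1968), 190--194.

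\end{thebibliography}

\end{document}
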